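\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}

\title[String functions and single theta quotients]{On string functions of all positive admissible levels, mock theta functions, and single quotients of theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borozenets and Mortenson found a polar-finite decomposition for admissible $A_1^{(1)}$ characters. They used it to write the string functions of a few levels as a combination of mock theta functions plus a single quotient of theta functions, and they asked whether this pattern continues. We study every positive admissible level $d/p$. We first solve the decomposition for its finite part, which gives each string function in terms of Appell functions and at most $d$ theta quotients. We then characterize all identities of this shape by a finite system of linear equations. Finally we answer the question in both directions. Single-quotient identities exist whenever $p>d(d+2)/4$, hence at all but finitely many levels with a given numerator. For a given denominator they exist at only finitely many levels, even if the mock theta functions are replaced by arbitrary power series.
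\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The admissible representations of Kac and Wakimoto \cite{KW} extend the integrable representations of an affine Kac--Moody algebra to fractional levels. For $A_1^{(1)}$ their string functions are, up to a factor of the eta-function, the characters of the generalized parafermionic theories of Ahn, Chung, and Tye \cite{ACT}. Kac and Peterson \cite{KP} proved that integral-level string functions are modular and evaluated several of them. At positive fractional level mock theta functions appear, and compact evaluations have so far been found one level at a time.

In Section \ref{sub:char} we define the string functions. In Section \ref{sub:earlier} we describe the earlier work and the problem that it leaves.

\subsection{Admissible characters and string functions}\label{sub:char}
Let $q:=e^{2\pi i\tau}$ with $\tau$ in the upper half-plane $\HH$. We write $J_a:=(q^a;q^a)_\infty$ and $\eta:=q^{1/24}J_1$. The theta function and the Appell function \cite{HM} are
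\begin{gather*}
j(x;q):=(x;q)_\infty(q/x;q)_\infty(q;q)_\infty=\sum_{n\in\Z}(-1)^nq^{\binom n2}x^n,\\
m(x,z;q):=\frac1{j(z;q)}\sum_{r\in\Z}\frac{(-1)^rq^{\binom r2}z^r}{1-q^{r-1}xz}.
\end{gather*}
Throughout, $p$ and $d$ are coprime positive integers, the level is $N=d/p$, and
\[
p':=2p+d,\qquad Q:=q^{2pd},\qquad L:=\ell+1.
\]
The admissible highest weights of level $N$ are indexed by $0\le\ell\le p'-2$ and $0\le k\le p-1$, and have spin $\ell-kp'/p$. Put
\[
A_\ell(z):=j(-q^{p(p'+L)}z^{-p'};q^{2pp'})-z^Lj(-q^{p(p'-L)}z^{-p'};q^{2pp'}).
\]
By the Kac--Wakimoto formula \cite{KW}, the character divided by its highest weight monomial is
\begin{equation}\label{eq:char}
\frac{A_\ell(q^kz)}{j(z;q)}=\sum_{m\in\ell+2\Z}\cC_{m,\ell,k}(q)\,z^{\frac{\ell-m}2-k},\qquad |q|<|z|<1.
\end{equation}
This defines the string functions $\cC_{m,\ell,k}\in\Z[[q]]$. For $k=0$ we omit the last index, and the normalized string function is
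\[
C_{m,\ell}:=q^{h_{m,\ell}-\frac18}\cC_{m,\ell},\qquad h_{m,\ell}:=\frac{pL^2}{4p'}-\frac{pm^2}{4d}.
\]

A \emph{theta quotient} is a finite product $c\,q^a\prod_ij(\zeta_iq^{a_i};q^{b_i})^{\pm1}$. Here $c\in\C$ may be zero, the $\zeta_i$ are roots of unity, the numbers $a$, $a_i$ and $b_i>0$ are rational, and no theta factor vanishes identically.

\subsection{Mock theta conjecture-like identities}\label{sub:earlier}
Borozenets and Mortenson \cite[Theorem 2.3]{BM2} obtained a polar-finite decomposition, in the sense of Zwegers \cite{Zw} and Dabholkar, Murthy, and Zagier \cite{DMZ}, for the characters with $k=0$ and $\ell$ even. Konenkov and Mortenson \cite{KM3} did the same for $\ell$ odd. Set
\[
\Xi_{\ell,t}:=(-1)^{t+1}q^{\binom t2-\frac{t\ell}2}A_\ell(q^t).
\]
For a fixed quantum number $m$, the resulting identities have the shape
\begin{equation}\label{eq:shape}
J_1^3\,\cC_{m,\ell}=R_\ell+\sum_{t=1}^{p-1}\Xi_{\ell,t}M_t\qquad\text{for all spins }\ell\equiv m \pmod 2.
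\end{equation}
The $M_t$ are mock theta functions that do not depend on the spin. Each remainder $R_\ell$ is a single theta quotient, as in the mock theta conjectures \cite{H}.

Such identities are known at level $1/2$ \cite{BM1}, at levels $1/3$, $2/3$, $1/5$ \cite{BM2}, and at level $2/5$ \cite{KM1}. The odd-spin cases of levels $2/3$ and $2/5$ are in \cite{KM3}, and related identities are in \cite{KM2}. For a general level, \cite[Section 2.4]{BM2} gives a heuristic expansion with an unspecified theta term. The double-sum formula of Mortenson and Zwegers \cite[Corollary 4.2]{MZ} applies at every positive level, but it produces $2(p')^3$ theta quotients. Borozenets and Mortenson ask in \cite[Section 2.3]{BM2} whether the pattern of a single quotient continues.

\section{New results}

In Section \ref{sub:exact} we evaluate the finite part of the polar-finite decomposition. In Section \ref{sub:all} we classify the identities \eqref{eq:shape}. Our main results, on the existence and nonexistence of single-quotient identities, are in Section \ref{sub:single}.

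\subsection{The finite part of the polar-finite decomposition}\label{sub:exact}
Let $m\equiv\ell\pmod2$. Given $w\in\C^*$, put $y:=-q^{p(d-m)}w$, and assume that $w\notin q^{d\Z}$ and $y\notin Q^{\Z}$. We define
\begin{align*}
\cM_{m,t}(y)&:=q^{\frac{tm}2}m(-q^{d(p-t)+pm},y;Q)+q^{-\frac{tm}2}m(-q^{d(p-t)-pm},y^{-1};Q),\\
\theta_{m,\ell}(w)&:=\frac{J_1^3}{d\,j(y;Q)}\sum_{z^d=w}z^{\frac{m-\ell}2}\frac{A_\ell(z)}{j(z;q)}.
\end{align*}

\begin{theorem}\label{thm:exact}
At every positive admissible level we have
\begin{equation}\label{eq:exact}
J_1^3\,\cC_{m,\ell}=\theta_{m,\ell}(w)+\sum_{t=1}^{p-1}\Xi_{\ell,t}\,\cM_{m,t}(y).
\end{equation}
For $0\le k\le p-1$ we have
\begin{equation}\label{eq:frac}
(-1)^kq^{\binom k2+\frac{k(m-\ell)}2}J_1^3\,\cC_{m,\ell,k}=J_1^3\,\cC_{m,\ell}-\sum_{t=1}^kq^{\frac{tm}2}\Xi_{\ell,t}.
\end{equation}
\end{theorem}

Identity \eqref{eq:exact} is the heuristic expansion of \cite{BM2} with its theta term determined. By \eqref{eq:frac}, every identity \eqref{eq:shape} extends to fractional spin with the same remainders.

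\begin{remark}
Put $w=z^d$ in \eqref{eq:exact}, multiply by $z^{(\ell-m)/2}j(y;Q)$, and sum over $m\in(\ell+2\Z)/2d\Z$. The theta terms add up to $J_1^3A_\ell(z)/j(z;q)$. Thus \eqref{eq:exact} is the finite Fourier inverse of the decompositions in \cite{BM2,KM3}, and \eqref{eq:frac} extends those decompositions to all admissible weights of positive level.
\end{remark}

\begin{corollary}\label{cor:d}
One can choose $w$ independently of $\ell$ so that $\theta_{m,\ell}(w)$ is a sum of at most $d$ theta quotients. If $m\not\equiv d\pmod{2d}$, then
\begin{equation}\label{eq:dterms}
\theta_{m,\ell}(-1)=\frac{J_1^3}{d\,j(q^{p(d-m)};Q)}\sum_{z^d=-1}\Big(z^{\frac{m-\ell}2}+z^{-\frac{m+\ell}2}\Big)\frac{j(q^{p(p'+L)}z^{-2p};q^{2pp'})}{j(z;q)}.
\end{equation}
If $m\equiv d\pmod{2d}$, then
\begin{equation}\label{eq:cross}
\theta_{m,\ell}(-q^{pd})=(-1)^{p+1}q^{\binom p2+\frac{p(m-\ell)}2}\theta_{m-d,p'-2-\ell}(-1).
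\end{equation}
At all levels $1/p$ and $2/p$, the right-hand side of \eqref{eq:dterms} is a single quotient, namely
\[
(-1)^{\frac{m-\ell}2}\frac{J_1^4\,j(q^{p(p'+L)};q^{2pp'})}{J_2^2\,j(q^{p(1-m)};q^{2p})}
\quad\text{and}\quad
\sqrt2\cos\frac{m\pi}4\sin\frac{L\pi}4\cdot\frac{J_1^2J_2\,j(-q^{p(p'+L)};q^{2pp'})}{J_4\,j(q^{p(2-m)};q^{4p})}
\]
respectively.
\end{corollary}

The points $z=-1$ and $z=i$ were used for individual levels in \cite{BM2,KM1}. Note that at level $2/p$ the theta term vanishes whenever $\ell\equiv3\pmod4$.

For $p=3$ the Appell functions combine into the universal mock theta function
\[
g(x;q):=x^{-1}\Big(-1+\sum_{n\ge0}\frac{q^{n^2}}{(x;q)_{n+1}(q/x;q)_n}\Big).
\]
This extends to all levels $d/3$ the appearance of the third-order functions $f_3(q)=2-2g(-1;q)$ and $\omega_3(q)=g(q;q^2)$ at levels $1/3$ and $2/3$.

\begin{corollary}\label{cor:three}
Let $p=3$ and $w=-q^{m\pm d}$, with the sign chosen so that $y\notin Q^\Z$. Then
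\begin{align*}
J_1^3\,\cC_{m,\ell}=\theta_{m,\ell}(w)&+q^{-\frac{m+\ell}2}A_\ell(q)\big(1-q^{-m}g(-q^{-m};q^{2d})\big)\\
&-q^{d+1-\ell}A_\ell(q^2)\,g(-q^{d-m};q^{2d}).
\end{align*}
\end{corollary}

\subsection{A classification of the remainders}\label{sub:all}
A mock theta function can be changed by a modular form, so there are many identities \eqref{eq:shape} besides \eqref{eq:exact}. Fix $m$ and let
\[
\cL:=\{0\le\ell\le p'-2:\ell\equiv m\bmod2\},\qquad\cN:=\{0\le n\le d:n\equiv m\bmod2\}.
\]
Put $D:=|\cN|$. Then $D\le d/2+1$ and $|\cL|=D+p-1$. For $n\in\cN$ and $\ell\in\cL$ we define the unary theta series
\[
a_{n,\ell}:=\sum_{b\equiv\pm n\ (2d)}(-1)^{\frac{b-\ell}2}q^{\frac{(p'b-dL)^2}{8dp'}},
\]
in which each integer $b$ is counted once. Let $\delta_n:=1$ if $n\equiv\pm m\pmod{2d}$, and $\delta_n:=0$ otherwise. By a modular form we mean a weakly holomorphic one on some congruence subgroup.

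\begin{theorem}\label{thm:all}
Let $R_\ell$, $\ell\in\cL$, be holomorphic on $\HH$. There are holomorphic functions $M_1,\dots,M_{p-1}$ satisfying \eqref{eq:shape} if and only if
\begin{equation}\label{eq:orth}
\sum_{\ell\in\cL}a_{n,\ell}\,q^{h_{m,\ell}}R_\ell=\delta_n\,\eta^3\qquad\text{for all }n\in\cN.
\end{equation}
The $M_t$ are then unique. If moreover every $q^{h_{m,\ell}}R_\ell$ is a modular form of weight one, then
\[
q^{-\frac{dt^2}{4p}-\frac{pm^2}{4d}}\big(M_t-\cM_{m,t}(-iq^{p(d-m)})\big)
\]
is a modular form of weight $1/2$.
\end{theorem}

In the last case each $M_t$ consists of two Appell functions at torsion points and a modular form, so it is a mock theta function of the kind studied in \cite{Zw}. For $p=1$, the equations \eqref{eq:orth} describe the inverse of the matrix of string functions, which goes back to \cite{KP}; see \cite[Section 5]{SXY}.

\subsection{Single quotients of theta functions}\label{sub:single}
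Solving \eqref{eq:orth} by interpolation gives single-quotient identities for every numerator $d$.

\begin{theorem}\label{thm:exist}
For every level $d/p$ and every $m$, there is an identity \eqref{eq:shape} in which each $q^{h_{m,\ell}}R_\ell$ is a modular form of weight one and is a sum of at most
\[
\Big\lceil\frac{D^2}{D+p-1}\Big\rceil
\]
theta quotients. In particular, each $R_\ell$ is a single theta quotient if $p>d(d+2)/4$. For $m=0$ the functions $M_t$ lie in $\C[[q^{1/2}]]$.
\end{theorem}

The remainders are given explicitly in \eqref{eq:explicit}. The next theorem shows that some condition relating $p$ and $d$ is necessary.

\begin{theorem}\label{thm:no}
Fix integers $p\ge2$ and $K\ge1$, and let $m=0$. For all sufficiently large $d$, there are no series $M_1,\dots,M_{p-1}\in q^{-K}\C[[q^{1/K}]]$ for which every remainder in \eqref{eq:shape} is a single theta quotient.
\end{theorem}

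For $K=2$ this class of series contains the $M_t$ of the known identities with $m=0$, as well as those of Theorem \ref{thm:exist}. Within it, single-quotient identities therefore exist at all but finitely many levels with a given numerator, and at only finitely many levels with a given denominator.

\begin{remark}
The proof of Theorem \ref{thm:no} gives no explicit bound on $d$, so the exact boundary between the two ranges remains open. The theorem also does not cover series for which $K$ grows with $d$. We do not claim that the $M_t$ of Theorem \ref{thm:exist} have $q$-hypergeometric forms.
\end{remark}

\section{Overview of the paper}
Section \ref{sec:prelim} collects facts about theta functions and Appell functions. In Section \ref{sec:exact} we prove Theorem \ref{thm:exact} and its corollaries. In Section \ref{sec:all} we prove Theorem \ref{thm:all}, and in Section \ref{sec:exist} we deduce Theorem \ref{thm:exist}. In Section \ref{sec:no} we prove Theorem \ref{thm:no}, where the obstruction comes from the zeros of a false theta function.

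\section{Technical preliminaries}\label{sec:prelim}
We use the following standard identities \cite[Sections 2, 3]{HM}:
\begin{gather}
j(q^nx;q)=(-1)^nq^{-\binom n2}x^{-n}j(x;q),\qquad j(x;q)=j(q/x;q)=-xj(x^{-1};q),\label{eq:j}\\
\frac{J_1^3}{j(z;q)}=\sum_{n\in\Z}\frac{(-1)^nq^{\binom{n+1}2}}{1-q^nz},\label{eq:recip}\\
m(x,z;q)=m(x,qz;q)=x^{-1}m(x^{-1},z^{-1};q),\qquad m(qx,z;q)=1-xm(x,z;q).\label{eq:m}
\end{gather}

The product formula for $j$ gives three properties of theta quotients.
\begin{enumerate}
\item A nonzero theta quotient has no zeros or poles in $\HH$.
\item After division by its leading coefficient, its coefficients are algebraic integers.
\item Applying a field automorphism of $\C$ to its coefficients gives a theta quotient.
\end{enumerate}

\begin{lemma}\label{lem:A}
We have
\[
A_\ell(z^{-1})=-z^{-L}A_\ell(z),\qquad A_\ell(q^pz)=-z^{L-p'}A_{p'-2-\ell}(z).
\]
Hence $\Xi_{\ell,-t}=-\Xi_{\ell,t}$, and $\Xi_{\ell,t}=0$ if $p\mid t$. For $1\le t\le p-1$ we have $A_\ell(q^t)\in1+q\Z[[q]]$, and $\xi_{\ell,t}:=q^{(pL-p't)^2/4pp'}A_\ell(q^t)$ is a modular form of weight $1/2$.
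\end{lemma}

\begin{proof}
The two functional equations follow from \eqref{eq:j}, and the first gives $A_\ell(1)=0$. Expanding the theta functions, we find
\[
A_\ell(q^t)=\sum_{n\in\Z}\big(q^{n(pp'n+pL-p't)}-q^{(pn-t)(p'n-L)}\big).
\]
For $1\le t\le p-1$ all exponents are positive, except the first one at $n=0$. Completing the square shows that $\xi_{\ell,t}$ is a difference of two unary theta series.
\end{proof}

\section{The string functions of a general positive admissible level}\label{sec:exact}
We follow the method of \cite{Zw,DMZ} and remove the poles with Appell sums, after first averaging over $d$-th roots. Put
\[
F(z)=F_{m,\ell}(z):=J_1^3z^{\frac{m-\ell}2}\frac{A_\ell(z)}{j(z;q)}.
\]
Lemma \ref{lem:A} and \eqref{eq:j} give
\begin{equation}\label{eq:half}
F_{m,\ell}(q^pz)=(-1)^{p+1}q^{\binom p2+\frac{p(m-\ell)}2}F_{m-d,p'-2-\ell}(z).
\end{equation}
Applying this twice yields
\begin{equation}\label{eq:full}
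F(q^{2p}z)=q^{p(m-d)}z^{-d}F(z).
\end{equation}
By \eqref{eq:recip}, the poles of $F$ in $\C^*$ lie in $q^\Z$. The polar part at $q^t$ is $\rho_t/(1-q^{-t}z)$, where $\rho_t:=-q^{tm/2}\Xi_{\ell,t}$.

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Let $T(w):=\frac1d\sum_{z^d=w}F(z)$. By \eqref{eq:full} we have $T(Qw)=-y^{-1}T(w)$. The poles of $T$ lie in $q^{d\Z}$, and the polar part at $q^{dt}$ is $\rho_t/(1-q^{-dt}w)$. With $x_t:=-q^{d(p-t)+pm}$, the function
\[
P_t(w):=j(y;Q)\,m(x_t,y;Q)=\sum_{r\in\Z}\frac{(-1)^rQ^{\binom r2}y^r}{1-q^{d(2pr-t)}w}
\]
satisfies the same functional equation as $T$. The difference $T-\sum_{t=1}^{2p}\rho_tP_t$ is regular at $q^{dt}$ for $1\le t\le2p$, so it is holomorphic on $\C^*$. The functional equation determines its Laurent series from the constant term $c$. Therefore
\[
T(w)-\sum_{t=1}^{2p}\rho_tP_t(w)=c\,j(y;Q).
\]

We compute $c$ in the annulus $|q|^d<|w|<1$. The terms of $P_t$ with $r\le0$ expand in negative powers of $w$, and those with $r\ge1$ in positive powers. Hence $c$ is the constant term of $T$, which is $J_1^3\cC_{m,\ell}$ by \eqref{eq:char}. This proves
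\[
J_1^3\cC_{m,\ell}=\theta_{m,\ell}(w)-\sum_{t=1}^{2p}\rho_t\,m(x_t,y;Q).
\]
The terms $t=p$ and $t=2p$ vanish. By \eqref{eq:full} and Lemma \ref{lem:A} we have $\rho_{2p-t}=-x_{2p-t}\rho_{-t}=-x_{2p-t}q^{-tm/2}\Xi_{\ell,t}$. So \eqref{eq:m} gives
\[
-\rho_{2p-t}\,m(x_{2p-t},y;Q)=q^{-\frac{tm}2}\Xi_{\ell,t}\,m(-q^{d(p-t)-pm},y^{-1};Q).
\]
Pairing $t$ with $2p-t$ proves \eqref{eq:exact}.

By \eqref{eq:char} and \eqref{eq:j}, the left-hand side of \eqref{eq:frac} is the constant term of $F$ in $|q|^{k+1}<|z|<|q|^k$. Moving inward across the pole $q^t$ adds $\rho_t$ to the constant term, which proves \eqref{eq:frac}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:d}]
Write $A_\ell(z)=B(z)-z^LB(z^{-1})$, where $B(z)$ is the first theta function in the definition of $A_\ell$. The solutions of $z^d=-1$ are permuted by $z\mapsto z^{-1}$. We make this substitution in the terms containing $B(z^{-1})$, and then use \eqref{eq:j} and $z^{-p'}=-z^{-2p}$. This gives \eqref{eq:dterms}. Identity \eqref{eq:cross} follows from \eqref{eq:half}.

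For $d=1$ we use $j(-1;q)=2J_2^2/J_1$. For $d=2$ the integer $p$ is odd and $z=\pm i$. Then $z^{-2p}=-1$ and $j(z;q)=(1-z)J_1J_4/J_2$, and it remains to note that
\[
\sum_{z=\pm i}\frac{z^{(m-\ell)/2}+z^{-(m+\ell)/2}}{1-z}=2\sqrt2\cos\frac{m\pi}4\sin\frac{L\pi}4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:three}]
By \cite[Proposition 4.2]{HM}, the identity
\begin{equation}\label{eq:g}
g(x;q)=-x^{-1}m(q^2x^{-3},y;q^3)-x^{-2}m(qx^{-3},y;q^3)
\end{equation}
holds for $y=x^2$. We have $g(qx;q)=-x^3g(x;q)-x^2-x$ \cite[Section 2]{H}. By \eqref{eq:m}, the right-hand side of \eqref{eq:g} satisfies the same equation for fixed $y$, and it is invariant under $y\mapsto q^3y$. So \eqref{eq:g} holds for all $y\in x^2q^\Z$.

In our case $y$ is $q^{4d-2m}$ or $q^{2d-2m}$, and at least one of these is not in $Q^\Z$. We may therefore use \eqref{eq:g} in base $q^{2d}$ with $x=-q^{-m}$ and with $x=-q^{d-m}$. Together with \eqref{eq:m}, this gives
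\begin{align*}
q^{\frac m2}\cM_{m,1}(y)&=1+q^mm(-q^{2d+3m},y;Q)-m(-q^{4d+3m},y;Q)=1-q^{-m}g(-q^{-m};q^{2d}),\\
\cM_{m,2}(y)&=q^mm(-q^{d+3m},y;Q)-q^{2m-d}m(-q^{3m-d},y;Q)=q^dg(-q^{d-m};q^{2d}).
\end{align*}
Now substitute into \eqref{eq:exact}.
\end{proof}

\section{The linear relations satisfied by the remainders}\label{sec:all}
In this section and the next we write $z^a:=e^{2\pi iav}$ and regard functions of $z$ as functions of $v$. For $T>0$, let $E_T$ be the space of even entire functions $\varphi$ with
\[
\varphi(v+1)=(-1)^m\varphi(v),\qquad\varphi(v+T\tau)=q^{-dT/2}z^{-d}\varphi(v).
\]
Comparing Fourier coefficients shows that $E_T$ has dimension $D$, with basis
\[
\varphi_n^T(v):=\sum_{b\equiv\pm n\ (2d)}q^{\frac{Tb^2}{8d}}z^{-\frac b2},\qquad n\in\cN.
\]

\begin{proposition}\label{prop:kernel}
For $n\in\cN$ we have $\sum_{\ell\in\cL}a_{n,\ell}C_{m,\ell}=\delta_n$. For every $\tau\in\HH$, the vectors $(q^{h_{m,\ell}}\Xi_{\ell,t})_{\ell\in\cL}$, $1\le t\le p-1$, form a basis of the kernel of the matrix $(a_{n,\ell})$.
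\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:all}]
By Proposition \ref{prop:kernel}, condition \eqref{eq:orth} says that the vector with entries $q^{h_{m,\ell}}(J_1^3\cC_{m,\ell}-R_\ell)$ lies in the kernel. This is equivalent to \eqref{eq:shape}, with unique $M_t$. At every point of $\HH$ some maximal minor of $(\Xi_{\ell,t})$ is nonzero, so the $M_t$ are holomorphic by Cramer's rule.

For the last assertion we take $w=i$ in \eqref{eq:exact}. When $z^d=i$, the functions $q^{pL^2/4p'}A_\ell(z)$, $q^{1/8}j(z;q)$ and $q^{pm^2/4d}j(y;Q)$ are unary theta series of weight $1/2$. Hence $q^{h_{m,\ell}}\theta_{m,\ell}(i)$ is a modular form of weight one. Let $\mu_t$ be the functions whose modularity is asserted. Subtracting \eqref{eq:shape} from \eqref{eq:exact} gives
\[
\sum_{t=1}^{p-1}(-1)^{t+1}\xi_{\ell,t}\,\mu_t=q^{h_{m,\ell}}\big(\theta_{m,\ell}(i)-R_\ell\big).
\]
By Cramer's rule and Lemma \ref{lem:A}, each $\mu_t$ is a quotient of modular forms and has weight $1/2$. We already know that it is holomorphic on $\HH$.
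\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:kernel}]
Fix $\tau$. The functions
\[
u_\ell(v):=q^{\frac{pL^2}{4p'}}z^{-\frac L2}A_\ell(z)=\sum_{a\equiv L\ (2p')}q^{\frac{pa^2}{4p'}}\big(z^{-\frac a2}-z^{\frac a2}\big),\qquad\ell\in\cL,
\]
form a basis of the space $V$ of odd entire functions $u$ with
\[
u(v+1)=(-1)^{m+1}u(v),\qquad u(v+2p\tau)=q^{-pp'}z^{-p'}u(v).
\]
The odd function $\vartheta(v):=q^{1/8}z^{-1/2}j(z;q)$ has simple zeros exactly on $\Z+\Z\tau$. Thus $\vartheta E_{2p}$ is the subspace of $V$ vanishing on this lattice. Since
\[
\frac{(b-L)^2}8+\frac{pb^2}{4d}-\frac{pL^2}{4p'}=\frac{(p'b-dL)^2}{8dp'},
\]
comparing the coefficients of $z^{-L/2}$ gives
\begin{equation}\label{eq:branch}
\vartheta\,\varphi_n^{2p}=\sum_{\ell\in\cL}a_{n,\ell}\,u_\ell.
\end{equation}
The coefficient of $z^{-m/2}$ in $u_\ell/\vartheta$ is $q^{pm^2/4d}C_{m,\ell}$, and in $\varphi_n^{2p}$ it is $q^{pm^2/4d}\delta_n$. This proves the first assertion.

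Every $u\in V$ vanishes at $0$ and $p\tau$. By oddness and quasi-periodicity, the kernel of the map
\[
V\to\C^{p-1},\qquad u\mapsto(u(t\tau))_{1\le t\le p-1},
\]
is therefore $\vartheta E_{2p}$. This kernel has dimension $D$ and $\dim V=D+p-1$, so the map is onto. Hence the $p-1$ vectors $(u_\ell(t\tau))_\ell$ are linearly independent. By \eqref{eq:branch}, the matrix $(a_{n,\ell})$ has rank $D$ and annihilates them. Finally, $u_\ell(t\tau)=(-1)^{t+1}q^{pL^2/4p'-t^2/2}\,\Xi_{\ell,t}$.
\end{proof}

\section{Single-quotient identities for every numerator}\label{sec:exist}
The idea is that the entries $a_{n,\ell}$ are values of the basis of $E_{p'}$. We can then solve \eqref{eq:orth} by classical Lagrange interpolation for theta functions.

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Put $P:=q^{p'}$, $\varphi_n:=\varphi_n^{p'}$, $v_\ell:=(L\tau-1)/2$ and $z_\ell:=-q^{L/2}$. Expanding the square in the definition of $a_{n,\ell}$ gives
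\begin{equation}\label{eq:nodes}
a_{n,\ell}=i^{-\ell}q^{\frac{dL^2}{8p'}}\varphi_n(v_\ell).
\end{equation}

Let $\epsilon_1,\epsilon_2\in\{0,1\}$ be the residues of $m$ and $m+d$ modulo $2$, so that $d=2(D-1)+\epsilon_1+\epsilon_2$. Set
\[
\kappa(v):=\big(z^{-1/2}j(-z;P)\big)^{\epsilon_1}j(-P^{1/2}z;P)^{\epsilon_2}.
\]
For $S\subseteq\cL$ with $|S|=D$, and for $\ell\in S$, we define
\[
\Lambda_{\ell,S}(v):=\frac{\kappa(v)}{\kappa(v_\ell)}\prod_{\ell'\in S\setminus\{\ell\}}\frac{j(z_{\ell'}z;P)\,j(z_{\ell'}/z;P)}{j(z_{\ell'}z_\ell;P)\,j(z_{\ell'}/z_\ell;P)}.
\]
No denominator vanishes, because $0<L<p'$. By \eqref{eq:j} we have $\Lambda_{\ell,S}\in E_{p'}$. This function equals $1$ at $v_\ell$ and $0$ at $v_{\ell'}$ for the other $\ell'\in S$. These $D$ functions are therefore a basis, and
\begin{equation}\label{eq:lagrange}
\varphi_n(v)=\sum_{\ell\in S}\varphi_n(v_\ell)\Lambda_{\ell,S}(v).
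\end{equation}
For rational $v$, each $\Lambda_{\ell,S}(v)$ is a theta quotient.

Next we write $\delta_n$ in terms of values of $\varphi_n$. Let
\[
\Delta:=\sum_{b\equiv m\ (2d)}P^{\frac{b^2}{8d}}=P^{\frac{m^2}{8d}}j(-P^{\frac{d+m}2};P^d).
\]
Orthogonality of roots of unity gives
\[
\frac1d\sum_{\nu\bmod d}e^{\pi im\nu/d}\varphi_n(\nu/d)=\delta_n\Delta.
\]
The function $\varphi_n$ is even, and $\varphi_n(1/2)=0$ if $m$ is odd. Pairing $\nu$ with $-\nu$, we obtain
\begin{equation}\label{eq:delta}
\sum_{\nu=0}^{D-1}\gamma_\nu\varphi_n(\nu/d)=\delta_n\Delta,
\end{equation}
where $\gamma_\nu:=\frac2d\cos(\pi m\nu/d)$, halved if $\nu=0$ or $\nu=d/2$.

We list the elements of $\cL$ periodically and cut the first $D^2$ entries into consecutive blocks $S_0,\dots,S_{D-1}$ of length $D$. Since $D\le|\cL|$, each block has $D$ distinct elements. Each spin lies in at most $\lceil D^2/(D+p-1)\rceil$ blocks. Define
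\begin{equation}\label{eq:explicit}
q^{h_{m,\ell}}R_\ell:=\frac{\eta^3}\Delta\sum_{\nu:\ \ell\in S_\nu}\gamma_\nu\,i^\ell q^{-\frac{dL^2}{8p'}}\Lambda_{\ell,S_\nu}(\nu/d).
\end{equation}
Then \eqref{eq:orth} follows from \eqref{eq:nodes}, \eqref{eq:lagrange} and \eqref{eq:delta}, so Theorem \ref{thm:all} provides the $M_t$. If $p>d(d+2)/4$, then $p-1\ge D(D-1)$ and the blocks are disjoint.

The functions $X_\ell:=i^\ell q^{-dL^2/8p'}\Lambda_{\ell,S}(\nu/d)$ are the unique solution of
\[
\sum_{\ell\in S}a_{n,\ell}X_\ell=\varphi_n(\nu/d),\qquad n\in\cN.
\]
All coefficients and right-hand sides are unary theta series of weight $1/2$. By Cramer's rule the $X_\ell$ are modular of weight zero, so \eqref{eq:explicit} has weight one.

Finally let $m=0$ and $\ell=2r$. The leading exponent of each theta factor in $\Lambda_{\ell,S}(\nu/d)$ is zero in the numerator and at most zero in the denominator. Since $h_{0,\ell}+dL^2/8p'-1/8=\binom{r+1}2$, it follows that $q^{\binom{r+1}2}R_{2r}\in\C[[q^{1/2}]]$. Consider the square matrix
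\[
q^{\binom{r+1}2}\Xi_{2r,t}=(-1)^{t+1}q^{\binom{t-r}2}A_{2r}(q^t),\qquad0\le r\le p-2,\quad1\le t\le p-1.
\]
Modulo $q$, its entries are $\pm1$ for $t\in\{r,r+1\}$ and zero otherwise. It is thus invertible over $\Z[[q]]$, and \eqref{eq:shape} gives $M_t\in\C[[q^{1/2}]]$.
\end{proof}

\section{False theta functions and the obstruction at large level}\label{sec:no}
We fix $p$ and $K$ and take $m=0$. Series in $q^{1/K}$ are regarded as functions on the disc $\mathbb D:=\{|q^{1/K}|<1\}$ or on the punctured disc $\mathbb D^*$. Put
\[
\phi_{0,r}:=J_1^3\cC_{0,2r},\qquad\phi_{t,r}:=A_{2r}(q^t)\quad(1\le t\le p-1).
\]
These series lie in $1+q\Z[[q]]$. With $U_0:=1$ and $U_t:=(-1)^tq^{\binom t2}M_t$, identity \eqref{eq:shape} reads
\begin{equation}\label{eq:system}
R_{2r}=\sum_{t=0}^{p-1}U_t\,q^{-tr}\phi_{t,r}.
\end{equation}

Let $d\to\infty$ with $r$ fixed. The series for $A_{2r}(z)$ tends to $1-z^{2r+1}$, locally uniformly for $|q|^{p-1/2}\le|z|\le1$. Using \eqref{eq:recip} for $t=0$, we find that $\phi_{t,r}$ tends locally uniformly on $\mathbb D$ to
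\[
\phi_{0,r}^\infty:=1+2\sum_{n\ge1}(-1)^nq^{\binom{n+1}2+nr},\qquad\phi_{t,r}^\infty:=1-q^{t(2r+1)}\quad(t\ge1).
\]
In particular $\phi_{0,0}^\infty=2\psi-1$, where $\psi:=\sum_{n\ge0}(-1)^nq^{\binom{n+1}2}$ is a false theta function.

For distinct $r_1,\dots,r_p$, the rearrangement inequality shows that exactly one term of the following determinant has the lowest order. Hence
\begin{equation}\label{eq:det}
\det\big(q^{-tr_i}\phi_{t,r_i}\big)\in\pm q^{\Z}(1+q\Z[[q]]),
\end{equation}
and the same holds for $\phi^\infty$.

We need three propositions, which are proved at the end of the section.

\begin{proposition}\label{prop:normal}
Fix integers $s,r_0\ge0$. For each $d$ in a sequence tending to infinity, let $U_0=1,U_1,\dots,U_{p-1}$ be holomorphic on $\mathbb D^*$, and put $V_r:=\sum_tU_tq^{(s-t)r}\phi_{t,r}$. Suppose that for $r_0\le r\le r_0+2p-2$ the function $V_r$ has no zeros in $\mathbb D^*$, and that $V_r/V_{r_0}\to1$ as $q\to0$. Then, along a subsequence, all the functions $U_t/V_{r_0}$ converge locally uniformly on $\mathbb D^*$.
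\end{proposition}

\begin{proposition}\label{prop:bound}
Let $0\le s<p$. Let $B_0,\dots,B_s$ be holomorphic on $\mathbb D^*$, with $B_s=1$ and $B_t=O(q^{-r_0})$ as $q\to0$. Suppose that
\[
g_r:=\sum_{t=0}^sB_tq^{(s-t)r}\phi_{t,r}^\infty
\]
has no zeros in $\mathbb D^*$ for any $r\ge r_0$. Then $|B_t|\le c_0$ for $e^{-1}\le|q|<1$, where $c_0$ depends only on $p$ and $r_0$.
\end{proposition}

\begin{proposition}\label{prop:zero}
Let $P_0\ne0$ and $P_1$ be Laurent polynomials in $q^{1/K}$. Then $P_0\psi+P_1$ is not identically zero and has a zero in $\mathbb D^*$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:no}]
Suppose that such series exist for infinitely many $d$. Applying an automorphism of $\C$ to their coefficients gives another solution, which we call a conjugate. By Proposition \ref{prop:kernel} and Cramer's rule, all these solutions are holomorphic on $\mathbb D^*$.

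\emph{Step 1: integrality.} The order of a series is its least exponent of $q$, and the zero series has order $\infty$. After passing to a subsequence, the order of each $U_t$ is either a finite constant or tends to infinity. The first case holds for $t=0$. Let $s$ be the largest index for which it holds.

Consider the formal series $B_t:=U_t/U_s$, and fix an integer $r_0\ge1$ such that they all have order greater than $-r_0$. For fixed $r\ge r_0$ and large $d$, identity \eqref{eq:system} shows that $V_r:=q^{sr}R_{2r}$ has the same leading term as $U_s$. Thus $V_r/V_{r_0}$ is a theta quotient with leading term $1$. It has no zeros in $\mathbb D$, and its coefficients are algebraic integers.

By \eqref{eq:system} and \eqref{eq:det}, the coefficients of $W_t:=U_t/V_{r_0}$ are then algebraic integers. Since $W_s$ has leading term $1$, the same is true of $B_t=W_t/W_s$.

\emph{Step 2: limits.} Take any sequence of conjugates with $d\to\infty$. By Proposition \ref{prop:normal}, along a subsequence the $W_t$ converge on $\mathbb D^*$ to functions $W_t^\infty$. Their Laurent coefficients converge as well. Hence $W_t^\infty=0$ for $t>s$, and $B_t$ converges coefficientwise to $B_t^\infty:=W_t^\infty/W_s^\infty$.

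For each $r\ge r_0$, Hurwitz's theorem shows that
\[
\lim V_r/V_{r_0}=\sum_{t=0}^sW_t^\infty q^{(s-t)r}\phi_{t,r}^\infty
\]
has no zeros in $\mathbb D$. Letting $r\to\infty$, we see that $W_s^\infty$ has none either. So Proposition \ref{prop:bound} applies to the $B_t^\infty$. By Parseval's identity, the squared absolute values of the coefficients of $B_t^\infty$ sum to at most $c_0^2$.

\emph{Step 3: the limits are Laurent polynomials.} Fix $t$ and $H>0$, and let $b$ run over the finitely many coefficients of $B_t$ with exponent at most $H$. For all large $d$ and every automorphism $\sigma$ we have
\[
\sum_b|\sigma(b)|^2\le c_0^2+1,
\]
since a sequence of exceptions would contradict Step 2.

We average over the embeddings of the number field generated by these $b$. If $b$ is a nonzero algebraic integer, then the average of $|\sigma(b)|^2$ is at least $1$, by the inequality of arithmetic and geometric means. Hence at most $c_0^2+1$ of the $b$ are nonzero. As $H$ is arbitrary, every limit $B_t^\infty$ is a Laurent polynomial in $q^{1/K}$.

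\emph{Step 4: the contradiction.} The order of $B_0$ does not depend on $d$, and its leading coefficient is a nonzero algebraic integer. For each $d$ we choose a conjugate in which this coefficient has absolute value at least $1$. Passing to a limit as in Step 2, we have $B_0^\infty\ne0$ and
\[
\frac{R_0}{V_{r_0}}\longrightarrow W_s^\infty\Big(B_0^\infty(2\psi-1)+\sum_{t=1}^sB_t^\infty(1-q^t)\Big).
\]
Each function on the left is either identically zero or free of zeros in $\mathbb D^*$. By Hurwitz's theorem the same holds for the limit. This contradicts Proposition \ref{prop:zero}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:normal}]
We use two classical results. The first is Zalcman's lemma for maps to projective space \cite{AK}. If a sequence of holomorphic maps $f_\nu$ from a plane domain to $\mathbb P^n$ is not normal, then there are points $x_\nu$ converging in the domain, and numbers $\varepsilon_\nu\to0$, such that a subsequence of $f_\nu(x_\nu+\varepsilon_\nu\xi)$ converges locally uniformly to a nonconstant holomorphic map $\C\to\mathbb P^n$. The second is that a holomorphic map $\C\to\mathbb P^n$ omitting $2n+1$ hyperplanes in general position is constant \cite{Gr}.

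The map $f:=[U_0:\dots:U_{p-1}]$ from $\mathbb D^*$ to $\mathbb P^{p-1}$ omits the $2p-1$ moving hyperplanes defined by the $V_r$. As $d\to\infty$ their equations converge. By \eqref{eq:det}, the limiting hyperplanes are in general position outside a closed discrete set $Z\subset\mathbb D^*$.

Suppose that the maps $f$ are not normal on $\mathbb D^*\setminus Z$. Zalcman's lemma and Hurwitz's theorem give a nonconstant map $\C\to\mathbb P^{p-1}$ and $2p-1$ fixed hyperplanes in general position, each of which contains or avoids its image. If exactly $i$ of them contain it, we obtain a nonconstant map to $\mathbb P^{p-1-i}$ omitting $2p-1-i\ge2(p-1-i)+1$ hyperplanes in general position. This is impossible.

So a subsequence converges on the connected set $\mathbb D^*\setminus Z$. For some $r$ the limit does not lie identically in the $r$-th limiting hyperplane, and then it omits that hyperplane by Hurwitz's theorem. Hence the $U_t/V_r$ converge locally uniformly on $\mathbb D^*\setminus Z$, and by the maximum principle on $\mathbb D^*$.

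It follows that $V_{r_0}/V_r$ converges on $\mathbb D^*$, and hence on $\mathbb D$. Its limit equals $1$ at the origin, so it has no zeros. Dividing by $V_{r_0}/V_r$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bound}]
We adapt the growth argument from Borel's proof of Picard's theorem. All constants depend only on $p$ and $r_0$. The function
\[
\lambda(u):=4+\log\max_t\max_{|q|=e^{-u}}|B_t|
\]
is continuous on $(0,1]$ and is at least $4$. Let $u/2\le u'<u\le1$, and put
\[
r:=\Big\lceil\frac{c_1\log\lambda(u')}{u-u'}\Big\rceil,
\]
where $c_1$ is sufficiently large. Then $r\ge2r_0$ and $ru'\ge c_1$. For $i\ge1$ and $|q|\le e^{-u'}$ we therefore have $|\phi_{t,ir}^\infty-1|\le4e^{-c_1}$.

Since $g_{ir}=1+O(q^{r/2})$ has no zeros, $f:=\log g_{ir}$ is holomorphic on $\mathbb D$ and is $O(q^{r/2})$. On $|q|\le e^{-u'}$ we have $\operatorname{Re}f\le a$, where $a:=\lambda(u')+\log2p$. The Schwarz lemma gives
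\[
\Big|\frac f{2a-f}\Big|\le e^{-r(u-u')/2}\le\lambda(u')^{-c_1/2}\qquad\text{on }|q|=e^{-u}.
\]
For large $c_1$ this implies $|f|\le1$, so $|g_{ir}|\le e$ on that circle.

Now we solve the equations defining $g_r,g_{2r},\dots,g_{(s+1)r}$ for the $B_t$. With $X:=q^r$, the matrix has the bounded entries $X^{(s-t)i}\phi_{t,ir}^\infty$. As in \eqref{eq:det}, exactly one term of its determinant has the lowest power of $X$. This term dominates, because $|X|\le e^{-c_1}$. Cramer's rule gives $|B_t|\le c_2|X|^{-c_2}=c_2e^{c_2ru}$ on $|q|=e^{-u}$. Therefore
\[
\lambda(u)\le c_3\,\frac u{u-u'}\log\lambda(u').
\]

Take $u':=u(1-\lambda(u)^{-1/2})$. Then $\lambda(u')\ge\exp(\lambda(u)^{1/2}/c_3)$, which is at least $2\lambda(u)$ once $\lambda(u)\ge c_4$. If $\lambda(u)\ge c_4$ for some $u$, we iterate. The values of $\lambda$ at least double at each step, so the points converge to a positive limit while $\lambda$ tends to infinity. This contradicts continuity. Hence $\lambda<c_4$ on $(0,1]$.
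\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:zero}]
We derive the form of the false theta transformation that we need; see \cite{BN} for the general theory. Choose a rational number $\alpha$ such that $P_0$ does not vanish at $\tau=\alpha$. Put $\Psi:=q^{1/8}\psi$ and $S:=q^{1/8}P_1/P_0$, so that $S$ is holomorphic near $\tau=\alpha$.

The sequence $b_n:=(-1)^ne^{\pi i\alpha(n+1/2)^2}$ has some period $T$ and satisfies $b_{-1-n}=-b_n$. Hence
\[
G(x):=\sum_{n\ge0}b_ne^{(2n+1)\pi ix}=\frac{\sum_{n=0}^{T-1}b_ne^{(2n+1)\pi ix}}{1-e^{2\pi iTx}}
\]
extends from $\operatorname{Im}x>0$ to an even meromorphic function. Its poles are simple and lie in $T^{-1}\Z$, and by evenness $0$ is not a pole. We have $G(x+1)=-G(x)$, and $G\to0$ as $|\operatorname{Im}x|\to\infty$. Since $G\ne0$, Liouville's theorem shows that it has poles. Let $x_1<x_2<\cdots$ be the positive ones.

Write $\tau=\alpha-1/\sigma$ with $0<\arg\sigma\le\pi/4$. Termwise Gaussian integration gives
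\[
\Psi(\tau)=\sqrt{-i\sigma}\int_{\mathbb R+i}G(x)e^{\pi i\sigma x^2}\,dx.
\]
We move the contour to the line $\mathbb R/\sqrt{-i\sigma}$, whose angle with the real axis lies in $[\pi/8,\pi/4)$. This crosses exactly the poles $-x_n$, and we obtain
\begin{equation}\label{eq:false}
\Psi(\tau)=\int_{\mathbb R}G\Big(\frac v{\sqrt{-i\sigma}}\Big)e^{-\pi v^2}dv+2\pi i\sqrt{-i\sigma}\sum_{n\ge1}e^{\pi i\sigma x_n^2}\operatorname*{Res}_{x=x_n}G.
\end{equation}

Let $G(x)=\sum_nG_nx^{2n}$ near $0$. Since $G$ is uniformly bounded on the new contours, the integral in \eqref{eq:false} has the uniform asymptotic expansion
\[
\sum_{n\ge0}G_n\frac{\Gamma(n+1/2)}{\pi^{n+1/2}}\Big(\frac i\sigma\Big)^n,\qquad\sigma\to\infty.
\]
This series diverges, because the Taylor series of $G$ has finite radius of convergence. The expansion of $S$ in powers of $1/\sigma$ converges, so the two expansions cannot cancel. The sum of the integral and $S$ is therefore $c\sigma^{-a}(1+o(1))$ for some $c\ne0$ and some integer $a\ge0$. As $\operatorname{Im}\sigma\to\infty$, the residue term in \eqref{eq:false} is $c'\sigma^{1/2}e^{\pi i\sigma x_1^2}(1+o(1))$ with $c'\ne0$.

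For positive integers $\nu$, put
\[
\sigma_\nu:=\frac{2\nu}{x_1^2}+i\,\frac{a+1/2}{\pi x_1^2}\log\frac{2\nu}{x_1^2}.
\]
Then $\sigma_\nu^{a+1/2}e^{\pi i\sigma_\nu x_1^2}\to1$ as $\nu\to\infty$. Consequently
\[
\sigma_\nu^a\,(\Psi+S)\Big(\alpha-\frac1{\sigma_\nu+\xi}\Big)\longrightarrow c+c'e^{\pi ix_1^2\xi}
\]
locally uniformly for $\xi\in\C$. The limit is nonconstant and has zeros, so the proposition follows from Hurwitz's theorem.
\end{proof}

\end{document}
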